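# Superpotentials in Lagrangian Field Theory with Broken Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Noether current of a symmetry with free parameters is known to reduce to a superpotential. Background fields and symmetry-breaking terms impose differential equations on the parameters, and the reduction then fails in general. We determine what replaces it. Suppose that, in a gauge theory, translations and trace-free linear vector fields have some lifts preserving the Lagrangian density. Then, over any coordinate ball, the Noether current is a superpotential plus finitely many terms $\beta\wedge j$. Here $\beta$ is a closed form built from the parameters, and $j$ is a conserved form independent of them. The classes of the forms $j$ are the complete obstruction to a superpotential. The group $SL(n)$ can be replaced by a connected linear group if and only if that group preserves no proper complex cone. If quadratic vector fields also have lifts, there is an energy-momentum current which reduces globally to a superpotential, even when internal symmetries are broken. For compact gauge groups, we find exactly which patterns of breaking allow this.

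**Contents**

1. Discussion
2. Geometric preliminaries
3. Conservation laws with closed parameters
4. Splitting of isotropic systems
5. Superpotentials
6. Noether conservation laws in gauge theory
7. SEM conservation laws
8. Broken internal symmetries

## 1. Discussion

This paper concerns the reduction of conserved currents to superpotentials when the symmetry parameters are not free.

Fields are sections of a bundle $Y\to X$ over a manifold of dimension $n\ge2$, and $L$ is a Lagrangian density of any finite order. For a projectable vector field $u$ on $Y$ with jet lift $\bar u$, the first variational formula reads

$$\mathbf L_{\bar u}L=u_V\rfloor\mathcal E_L+d_Hh_0(\bar u\rfloor\rho_L).\tag{1}$$

Here $\mathcal E_L$ is the Euler–Lagrange operator, $\rho_L$ is a Lepagian equivalent of $L$, and $h_0$ is the horizontal projection. Let $u$ depend linearly on a parameter $\xi$ and its derivatives. Whenever the left side of (1) vanishes, the current $J(\xi)=h_0(\bar u\rfloor\rho_L)$ obeys the weak conservation law $d_HJ(\xi)\approx0$. The current *reduces to a superpotential* if

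$$J(\xi)\approx d_HU(\xi),\tag{2}$$

where $U$ is again a linear differential operator in $\xi$.

Giachetta and Sardanashvily [1] derived (2) for first order Lagrangian densities with exact gauge symmetry, and for generally covariant ones on tensor bundles. They showed by example that a background metric makes further parts of the stress-energy-momentum (SEM) current appear. They also concluded that energy-momentum conservation fails when internal symmetries are broken.

The relation (2) goes back to Noether [2]. For free parameters it is now known in every order [3, 4, 5], and Sardanashvily [6] proved it for arbitrary gauge symmetries of even and odd fields.

Less is known for constrained parameters. Hydon and Mansfield [7] and Hydon and King [8] construct the conservation laws by means of Lagrange multipliers, and Tóth [9] studies currents in the presence of fixed fields. Julia [10] observed that the superpotential argument extends to parameters which are closed forms, as in higher-form symmetries [11]. Unfree gauge symmetries give rise to integration constants, such as the cosmological constant of unimodular gravity [12].

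Our main result is that a covariance condition alone fixes the form of the current, whatever the equations on the parameters are. Over any coordinate ball,

$$J(\xi)\approx d_HU(\xi)+\sum_{a=1}^N\beta_a(\xi)\wedge j_a,\qquad d\beta_a(\xi)=0,\qquad d_Hj_a\approx0.\tag{3}$$

The forms $\beta_a(\xi)$ are differential expressions in $\xi$ which do not involve the fields. The forms $j_a$ do not involve $\xi$. The relation (2) holds exactly when all $j_a$ are weakly exact (Section 5). The known theorem is the case $N=0$.

In gauge theory with any finite-dimensional structure group, we obtain the following consequences.

- The formula (3) holds as soon as translations and trace-free linear vector fields have some lifts preserving $L$. We characterize all connected linear groups which can replace $SL(n)$ here. The Lorentz group cannot (Section 6).
- If the polynomial vector fields of degree at most two have such lifts, then all vector fields do, and the lift can be chosen to be a differential operator. Its SEM current reduces globally to a superpotential (Section 7). In [1, 6], a lift of this kind is part of the hypothesis.
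- For a compact structure group, this covariance is compatible with breaking the gauge algebra to a subalgebra bundle $\mathfrak h$ if and only if some principal connection preserves $\mathfrak h$ and has curvature in $\mathfrak h$ (Section 8). This gives the exact range of validity of the conclusion of [1] about broken symmetries.

The formula (3) is asserted over coordinate balls only. The results of Sections 7 and 8 are global. No analyticity is assumed, nor any regularity of the field equations.

The proof rests on a splitting of the parameters into free functions and closed forms (Section 4). It uses the Spencer complex [13, 14] and two ideas from the theory of $\mathcal D$-modules: differential complexes can be treated as complexes of induced modules [15], and a module without nonzero characteristics is a flat connection [16]. The splitting is an analogue of the structure theorems of Horrocks and Goto in commutative algebra [17]. Related results on kernels of constant coefficient operators of constant complex rank are in [18].

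That finitely many vector fields generate all polynomial ones is Ogievetsky's observation [19]. Lifts which are Lie algebra homomorphisms were studied by Lecomte and Janssens [20]. One step of Section 8 follows Janssens, whose result corresponds to $\mathfrak h=0$.

## 2. Geometric preliminaries

All objects are smooth, and $X$ is connected and oriented. The letter $V$ denotes a coordinate ball in $X$. We write $\Lambda^p=\wedge^pT^*X$ and $\omega=dx^1\wedge\dots\wedge dx^n$. Forms of negative degree are zero.

An *operator* is a linear differential operator of finite order. The symbol of an operator of order at most $k$ is a homogeneous polynomial of degree $k$ in a covector $\zeta$.

### Weak equalities

A function on a jet manifold of $Y$ is weakly zero if it vanishes on all local solutions of the field equations. One may instead require it to be locally a combination of the variational derivatives and their total derivatives, as in [6]. All our results hold with either convention.

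A horizontal form $j$ is *weakly closed* if $d_Hj\approx0$. It is *weakly exact* if $j\approx d_Hw$ for some horizontal form $w$.

### Isotropic systems

Let $E\to X$ be a vector bundle of parameters. A *linear system* $\mathcal S$ is the sheaf of sections of $E$ whose jets of some fixed order satisfy given linear conditions at each point.

Let $\operatorname{Aut}\mathcal S$ be the pseudogroup of local vector bundle automorphisms of $E$ which preserve $\mathcal S$. These automorphisms may cover any local diffeomorphisms of $X$. By a *proper cone* we mean a complex algebraic cone in $T_x^*X\otimes\mathbb C$ other than $\{0\}$ and the whole space.

**Definition.** The system $\mathcal S$ is *isotropic* if $\operatorname{Aut}\mathcal S$ is transitive on $X$ and the stabilizer of a point preserves no proper cone.

A stabilizer whose linear part contains $SL(n,\mathbb R)$ or the real symplectic group has the second property. Indeed, the complexifications of these groups are transitive on nonzero covectors.

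A *conserved family* over $\mathcal S$ is an operator $J$ from sections of $E$ to horizontal $(n-1)$-forms such that $d_HJ(\xi)\approx0$ for all $\xi\in\mathcal S$. Noether currents are examples, including those of generalized symmetries.

### The Spencer complex

Let $\mathcal S$ be isotropic. Denote by $R_k\subset J^kE$ the set of $k$-jets of sections in $\mathcal S$, and put $g_k=\ker(R_k\to R_{k-1})$. By transitivity these are vector bundles, and the maps $R_{k+1}\to R_k$ are onto.

By the $\delta$-Poincaré lemma, for all large $k$ the symbol $g_k$ is involutive and $g_{k+1}$ is its prolongation. Fix such a $k$, at least the order of the conditions defining $\mathcal S$. Then $R_k$ is a formally integrable involutive equation with solution sheaf $\mathcal S$.

We use the following standard facts about such an equation [13], [14, Chapter X]. The bundles

$$C^i=(\Lambda^i\otimes R_k)/\delta(\Lambda^{i-1}\otimes g_{k+1})$$

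form a complex of first order operators

$$C^0\xrightarrow{D}C^1\xrightarrow{D}\cdots\xrightarrow{D}C^n\to0.\tag{4}$$

The map $j^k$ identifies $\mathcal S$ with the kernel of $D$ in $C^0=R_k$. The prolonged symbol sequences

$$S^{l+1}T^*X\otimes C^{i-1}\to S^lT^*X\otimes C^i\to S^{l-1}T^*X\otimes C^{i+1}\tag{5}$$

are exact for $i\ge1$ and $l\ge0$. The construction is canonical, so $\operatorname{Aut}\mathcal S$ acts on (4).

## 3. Conservation laws with closed parameters

We begin with parameters which are closed forms. The next lemma is a precise version of the observation in [10], together with the uniqueness statement that we need.

**Lemma 1.** *Let $0\le p\le n$ and $0\le m\le n-1$. Let $K$ be an operator from $p$-forms on $V$ to horizontal $m$-forms, and let $j$ be a horizontal $(m+1-p)$-form. Suppose that $d_HK(\phi)\approx\phi\wedge j$ for all closed $\phi$. Then there are a horizontal $(m-p)$-form $w$ and an operator $U$ such that, for all closed $\phi$,*

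$$K(\phi)\approx\phi\wedge w+d_HU(\phi),\qquad j\approx(-1)^pd_Hw.$$

*Proof.* In this proof, $\Lambda^q$ denotes the space of constant $q$-forms. Let $M_l$ be the dual of the space of closed $p$-forms whose coefficients are homogeneous polynomials of degree $l$. Then $M=\bigoplus M_l$ is the space of constant coefficient scalar operators on closed $p$-forms. It is a graded module over $S=\mathbb R[\partial_1,\dots,\partial_n]$.

Let $\mathcal N$ be the ring of functions on jet manifolds over $V$, modulo weakly vanishing ones. Every finite jet of a closed form is the jet of a closed polynomial form. Hence the restriction of $K$ to closed forms, taken modulo weak equality, is an element of $\mathcal N\otimes\Lambda^m\otimes M$.

On this space, $d_H$ is the sum of two parts. The first acts on $\mathcal N$ and preserves the order $l$. The second is the Koszul differential $\delta=dx^\mu\wedge\partial_\mu$, which acts on $M$ and raises $l$ by one.

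The dual of the polynomial Poincaré lemma is a free resolution

$$\cdots\to S\otimes(\Lambda^{p+2})^*\to S\otimes(\Lambda^{p+1})^*\to S\otimes(\Lambda^p)^*\to M\to0$$

whose maps have degree one. The $\delta$-cohomology of $\Lambda^\bullet\otimes M$ in form degree $m$ is $\operatorname{Tor}^S_{n-m}(M,\mathbb R)$. It is therefore concentrated in order $l=0$, and its dimension is

$$\binom n{p+n-m}=\binom n{m-p}.$$

The cocycles $\phi\mapsto\phi\wedge w$ with $w\in\Lambda^{m-p}$ form a space of this dimension, so they exhaust the cohomology.

Since $d_HK$ has order zero, the highest term of $K$ is a $\delta$-cocycle. If its order is positive, it is a coboundary, and subtracting some $d_HU$ lowers the order of $K$. After finitely many steps we are left with $\phi\wedge w$. Then $\phi\wedge j\approx(-1)^p\phi\wedge d_Hw$ for all constant $\phi$. As $m+1\le n$, this gives the second relation. ∎

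For $p=n$, the parameter $\phi=f\omega$ is a free function and $w=0$. Thus Lemma 1 contains the known relation (2). For free parameters this relation is global: write $\xi=\sum\chi_i\xi$ with a partition of unity and put $U(\xi)=\sum U_i(\chi_i\xi)$. The orders of the $U_i$ are bounded in terms of the orders of $J$.

## 4. Splitting of isotropic systems

This section does not involve the fields. We show that an isotropic system is built from free functions and closed forms.

**Theorem 1.** *Let $\mathcal S$ be an isotropic system in $E$. Over any coordinate ball $V$ there are integers $0\le p_a\le n-1$, $a=1,\dots,N$, and operators*

$$\Pi:E\to E,\qquad\beta_a:E\to\Lambda^{p_a},\qquad\sigma_a:\Lambda^{p_a}\to E,\qquad\gamma_{ab}:\Lambda^{p_b}\to\Lambda^{p_a-1}$$

*with the following properties. The operator $\Pi$ maps all sections of $E$ into $\mathcal S$. Each $\beta_a$ maps $\mathcal S$ into closed forms, and each $\sigma_a$ maps closed forms into $\mathcal S$. Moreover,*

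$$\xi=\Pi\xi+\sum_a\sigma_a\beta_a\xi\qquad(\xi\in\mathcal S),\tag{6}$$

$$\beta_a\sigma_b\phi=\delta_{ab}\phi+d\gamma_{ab}\phi\qquad(d\phi=0).\tag{7}$$

The proof occupies the rest of the section.

### Operator cohomology

Let $(C^i,D)$ be a complex of operators over $V$. An operator $\kappa$ with values in $C^i$ is a *cocycle* if $D\circ\kappa=0$. It is a *coboundary* if $\kappa=D\circ\kappa'$ for some operator $\kappa'$.

Let $\mathcal H^i(C)$ be the space of cocycles modulo coboundaries among operators acting on functions. It is a $C^\infty(V)$-module under $\kappa\mapsto\kappa\circ f$. The formula

$$\nabla_\mu[\kappa]=-[\kappa\circ\partial_\mu]$$

defines a flat connection on this module.

For the de Rham complex, $\mathcal H^q=0$ when $q<n$. This is Lemma 1 with $p=n$ and no fields. Integration by parts shows that $\mathcal H^n$ is freely generated by the class of $f\mapsto f\omega$, which is parallel.

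**Lemma 2.** *For the complex (4), each $\mathcal H^i(C)$ with $i\ge1$ has a finite basis of parallel elements.*

*Proof.* Fix a point $x$ and consider the symbol sequence

$$C^0_x\xrightarrow{D(\zeta)}C^1_x\xrightarrow{D(\zeta)}\cdots\xrightarrow{D(\zeta)}C^n_x\to0.\tag{8}$$

By (5), its transpose is a complex of free $\mathbb R[\zeta]$-modules which is exact in positive degrees. Hence (8) is exact in positive degrees for generic complex $\zeta$. The covectors at which this exactness fails form an algebraic cone, invariant under the stabilizer of $x$. By isotropy, (8) is exact in positive degrees for every complex $\zeta\ne0$.

By Nakayama's lemma, the cohomology of $\mathbb R[\zeta]\otimes C_x^\bullet$ in positive degrees is supported at the origin. It is finitely generated and graded, so it vanishes in polynomial degrees greater than some $l_0$. By transitivity, the same $l_0$ serves for all $x$.

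Let $\mathcal D^i_l$ be the vector bundle of operators of order at most $l$ from functions to $C^i$, with functions acting by $\kappa\mapsto\kappa\circ f$. Composition with $D$ is a vector bundle morphism $\mathcal D^i_l\to\mathcal D^{i+1}_{l+1}$. It commutes with $\operatorname{Aut}\mathcal S$. Therefore all kernels, images and intersections formed from these morphisms and their symbols have constant rank.

The symbol of a cocycle of order $l>l_0$ is thus $D(\zeta)$ applied to a smooth symbol of degree $l-1$. Subtracting a coboundary lowers the order. So every class has a representative in the bundle $Z^i=\ker D\cap\mathcal D^i_{l_0}$.

The subbundles $Z^i\cap D(\mathcal D^{i-1}_l)$ increase with $l$, and hence stabilize. Consequently, $\mathcal H^i(C)$ is the module of sections of a quotient vector bundle of $Z^i$. A flat vector bundle over a ball has a parallel frame. ∎

Suppose that $\mathcal H^i(C)$ has a finite parallel basis. A cocycle $\kappa:\Lambda^{n-r}\to C^i$ defines an $\mathcal H^i(C)$-valued $r$-form $[\kappa]$. Its components are the classes of

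$$f\mapsto\kappa(f\,\partial_{\mu_1}\rfloor\cdots\partial_{\mu_r}\rfloor\omega).$$

This form vanishes exactly when $\kappa$ is a coboundary. Also $[\kappa\circ d]=-\nabla[\kappa]$, where $\nabla$ is the exterior covariant derivative. The Poincaré lemma now gives the following property.

**(P)** *Let $\kappa:\Lambda^q\to C^i$ be a cocycle with $q<n$, and let $\kappa\circ d$ be a coboundary. Then $\kappa=\kappa'd+D\kappa''$ for some operators $\kappa',\kappa''$ with $D\kappa'=0$.*

### The operators $\sigma_a$

Choose parallel bases of $\mathcal H^1(C),\dots,\mathcal H^n(C)$ and list their elements as $e_1,\dots,e_N$. If $e_a\in\mathcal H^r(C)$, put $p_a=n-r$. We construct operators

$$\sigma_a^i:\Lambda^{p_a+i}\to C^i,\qquad D\sigma_a^i=\sigma_a^{i+1}d\qquad(i\ge0).$$

They vanish for $i>r$. Let $f\mapsto\sigma^r_a(f\omega)$ represent $e_a$. Since $e_a$ is parallel, $\sigma_a^rd=D\sigma_a^{r-1}$ for some $\sigma_a^{r-1}$.

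Suppose that $\sigma_a^m$ has been found, where $1\le m<r$. Then $\kappa=\sigma_a^md$ is a cocycle and $\kappa d=0$. Write $\kappa=\kappa'd+D\kappa''$ by (P). Replace $\sigma_a^m$ by $\sigma_a^m-\kappa'$, which does not change $D\sigma_a^m$, and put $\sigma_a^{m-1}=\kappa''$.

Consider the sum of truncated de Rham complexes

$$F^i=\bigoplus_a\Lambda^{p_a+i},\qquad i\ge0.$$

We have obtained a chain map $\sigma:F\to C$. It sends the standard generators of $\mathcal H^i(F)$ to the elements $e_a$. Hence it induces isomorphisms

$$\mathcal H^i(F)\cong\mathcal H^i(C),\qquad i\ge1.\tag{9}$$

Vector bundles over $V$ are trivial, so (9) applies componentwise to operators acting on any vector bundle.

### The operators $\beta_a$ and $\Pi$

By descending induction, we construct $\beta^i:C^i\to F^i$ and $t^i:C^i\to C^{i-1}$ such that

$$d\beta^i=\beta^{i+1}D,\qquad\mathrm{Id}=\sigma^i\beta^i+Dt^i+t^{i+1}D\qquad(i\ge1).\tag{10}$$

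They vanish for $i>n$. Suppose that they are known in all degrees greater than some $i\ge0$.

The operator $\beta^{i+1}D$ is a cocycle. Its image $\sigma^{i+1}\beta^{i+1}D=D-Dt^{i+1}D$ is a coboundary. By injectivity in (9), $\beta^{i+1}D=d\beta'$ for some $\beta'$. The operator

$$\Pi^i=\mathrm{Id}-\sigma^i\beta'-t^{i+1}D$$

then satisfies $D\Pi^i=0$.

If $i\ge1$, surjectivity in (9) gives $\Pi^i=\sigma^i\beta''+Dt^i$ with $d\beta''=0$. We put $\beta^i=\beta'+\beta''$, and (10) holds in degree $i$.

If $i=0$, we put $\beta^0=\beta'$ and obtain

$$\mathrm{Id}=\Pi^0+\sigma^0\beta^0+t^1D,\qquad D\Pi^0=0,\qquad d\beta^0=\beta^1D.$$

Let $\pi_0:R_k\to E$ be the projection. The operators

$$\Pi=\pi_0\Pi^0\,\mathrm{pr}\,j^k,\qquad\beta_a=\beta_a^0\,\mathrm{pr}\,j^k,\qquad\sigma_a=\pi_0\sigma_a^0,$$

where $\mathrm{pr}:J^kE\to R_k$ is any bundle projection, have the required mapping properties and satisfy (6).

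### The products $\beta_a\sigma_b$

By (9) and (10), the chain map $\psi=\beta\sigma-\mathrm{Id}$ of $F$ induces zero on $\mathcal H^i(F)$ for $i\ge1$. We construct $\gamma^i:F^i\to F^{i-1}$ with

$$\psi^i=d\gamma^i+\gamma^{i+1}d\qquad(i\ge1),$$

again by descending induction. Given $\gamma^{i+1}$, the operator $\kappa=\psi^i-\gamma^{i+1}d$ is a cocycle.

On a summand $\Lambda^n$ of $F^i$, it equals $\psi^i$ and is therefore a coboundary. On any other summand, $\kappa d=d\psi^{i-1}$ is a coboundary, so (P) gives $\kappa=\kappa'd+d\kappa''$ with $d\kappa'=0$. We add $\kappa'$ to $\gamma^{i+1}$, which preserves the relation in degree $i+1$, and take $\gamma^i=\kappa''$.

Finally, $\psi^0-\gamma^1d$ takes its values in closed forms of degrees $p_a<n$. Its components therefore have the form $d\gamma_{ab}$. Restriction to closed forms gives (7), and Theorem 1 is proved. ∎

## 5. Superpotentials

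We can now describe all conserved families over an isotropic system.

**Theorem 2.** *Let $\mathcal S$ be an isotropic system, and let $\beta_a$ be the operators of Theorem 1 over a ball $V$. For any field equations and any conserved family $J$ over $\mathcal S$, there are an operator $U$ and weakly closed horizontal $(n-1-p_a)$-forms $j_a$ such that*

$$J(\xi)\approx d_HU(\xi)+\sum_{a=1}^N\beta_a(\xi)\wedge j_a\qquad(\xi\in\mathcal S).$$

*The forms $j_a$ are unique modulo weakly exact forms. Every collection of weakly closed forms of these degrees arises from a conserved family. In particular, $J$ reduces to a superpotential over $V$ if and only if all $j_a$ are weakly exact.*

*Proof.* By (6),

$$J(\xi)=J(\Pi\xi)+\sum_aJ(\sigma_a\beta_a\xi).$$

The current $J(\Pi\xi)$ is conserved for every section $\xi$ of $E$. It reduces to a superpotential by Lemma 1 with $p=n$, applied to each component of $\xi$.

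The current $J(\sigma_a\phi)$ is conserved for every closed $\phi$. Lemma 1 with $m=n-1$ and $j=0$ gives

$$J(\sigma_a\phi)\approx\phi\wedge j_a+d_HU_a(\phi),\qquad d_Hj_a\approx0.$$

Substituting $\phi=\beta_a\xi$ proves existence. Conversely, $\sum\beta_a(\xi)\wedge j_a$ is conserved whenever the $j_a$ are weakly closed.

If $j_a\approx d_Hw_a$, then $\beta_a(\xi)\wedge j_a\approx(-1)^{p_a}d_H(\beta_a(\xi)\wedge w_a)$ is a superpotential term.

For uniqueness, suppose that $\sum\beta_a(\xi)\wedge j_a\approx d_HU(\xi)$. Put $\xi=\sigma_b\phi$ with $\phi$ closed. By (7),

$$\phi\wedge j_b\approx d_H\Big(U(\sigma_b\phi)-\sum_a\gamma_{ab}\phi\wedge j_a\Big).$$

Lemma 1 with $m=n-2$ shows that $j_b$ is weakly exact. ∎

The fields enter only through the space $\mathcal N$ and its total derivatives, so the proof also applies to odd fields.

For a Noether current, the classes of the $j_a$ do not depend on the Lepagian equivalent. Indeed, by (1), two choices give currents whose difference is $d_H$-closed for all $\xi$. This difference is a superpotential term.

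A term with $p_a=0$ is a constant times an ordinary conserved current, as for a rigid symmetry. A term with $p_a>0$ involves a conservation law of lower degree. For instance, the shift of a free $p$-form field by a closed form has the dual field strength as its $j$, and this form is not weakly exact [21].

Two familiar systems show the meaning of the remaining terms. For vector fields $\tau$ preserving a volume form $\mu$, one may take $N=1$ and $\beta=\tau\rfloor\mu$. The whole obstruction is then one weakly constant function, which in unimodular gravity is the cosmological constant. For vector fields preserving a symplectic form $\Omega$, one may take $\beta=\tau\rfloor\Omega$. The whole obstruction is one conserved $(n-2)$-form.

## 6. Noether conservation laws in gauge theory

Let $P\to X$ be a principal bundle with a finite-dimensional Lie group $G$. Write $T^GP=TP/G$ and $V^GP=VP/G$, and let $\pi:T^GP\to TX$ be the projection. Sections of $T^GP$ are the general principal vector fields of [1].

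Let $Y$ be a gauge-natural bundle [22]. Examples are products of tensor bundles, bundles associated with $P$, and bundles of principal or linear connections. A section $\xi$ of $T^GP$ induces a vector field on $Y$ which depends linearly on a finite jet of $\xi$.

Let $L$ be any Lagrangian density on a jet manifold of $Y$. It may depend on background fields and on the point of $X$. We call $\xi$ a *symmetry* if the induced vector field preserves $L$.

The symmetries form a linear system $\mathcal S_L$ in $T^GP$, closed under the bracket. The flow of a symmetry is defined over the flow of its projection and preserves $L$. It therefore belongs to $\operatorname{Aut}\mathcal S_L$.

Let $H\subset GL(n,\mathbb R)$ be a connected Lie subgroup. We call $L$ *$H$-covariant* if every point has a chart in which each translation, and each linear vector field from the Lie algebra of $H$, is the projection of some symmetry. No relation between these lifts is required.

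**Theorem 3.** *The Noether currents of all $H$-covariant Lagrangian densities, for all $G$, have the form (3) over coordinate balls if and only if $H$ preserves no proper cone.*

*Proof.* If $H$ preserves no proper cone, the flows of the lifts show that $\mathcal S_L$ is isotropic. Then Theorem 2 applies.

Conversely, let $H$ preserve a proper cone $Z$. Choose a degree in which the space $I$ of real homogeneous polynomials vanishing on $Z$ is nonzero. It is an $H$-module. Let $a_r$ be a basis of $I$.

Take $X=\mathbb R^n$, $G=H\times\mathbb R$ and the trivial bundle $P$. The fields are a scalar $\varphi$, on which $\mathbb R$ acts by shifts, and an $I$-valued density $\lambda$. The Lagrangian density

$$L=\lambda^r\,a_r(\partial)\varphi\;\omega\tag{11}$$

is $H$-covariant, because a linear transformation from $H$ can be accompanied by the same constant transformation of $I$. Its field equations are

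$$a_r(\partial)\varphi=0,\qquad\Delta\lambda:=a_r(-\partial)\lambda^r=0.$$

The shift of $\varphi$ by a function $\alpha$ is a symmetry when all $a_r(\partial)\alpha$ vanish. In that case $d_HJ(\alpha)=-\alpha\,\Delta\lambda\,\omega$. Over any ball these shifts form an infinite-dimensional space, since it contains the real and imaginary parts of $e^{\zeta\cdot x}$ for all $\zeta\in Z$.

Suppose that (3) holds over some ball, with any finite collection of operators $\beta_a$. Choose $\alpha\ne0$ so that the finitely many constants $\beta_a(\alpha)$ of degree zero vanish. The other forms $\beta_a(\alpha)$ are exact. Hence $J(\alpha)\approx d_HU$ for some horizontal form $U$.

Evaluate $J(\alpha)-d_HU$ on the section $(0,s\lambda)$ and differentiate at $s=0$. The result is an operator $K(\lambda)$ which vanishes when $\Delta\lambda=0$ and satisfies

$$dK(\lambda)=-\alpha\,\Delta\lambda\,\omega.$$

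At each point, the part of $K$ of order $l$ annihilates the homogeneous polynomial solutions of degree $l$ centered at that point. By finite-dimensional duality, it factors through $\Delta$. A fixed linear choice of the factors gives $K=K'\circ\Delta$, where $K'$ has smooth coefficients.

The scalar operator $f\mapsto\alpha f\omega+dK'(f)$ thus vanishes after composition with each $a_r(-\partial)$. Comparison of symbols shows that it is zero. Integrating it for compactly supported $f$ gives $\alpha=0$, a contradiction. ∎

Thus $SL(n,\mathbb R)$-covariance and symplectic covariance imply (3), and Poincaré invariance does not. For the Lorentz group, one may take $\lambda\,\Box\varphi\,\omega$ in (11).

## 7. SEM conservation laws

We keep the setting of Section 6. We call $L$ *covariant* if every point has a chart in which each polynomial vector field of degree at most two is the projection of some symmetry. This concerns finitely many vector fields in each chart, and it assumes nothing about internal symmetries.

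**Theorem 4.** *If $L$ is covariant, there is an operator $Q:TX\to T^GP$ on all of $X$ such that, for every vector field $\tau$, the field $Q\tau$ is a symmetry and $\pi Q\tau=\tau$. The corresponding SEM current satisfies*

$$J(Q\tau)\approx d_HU(\tau)$$

*with a globally defined superpotential.*

*Proof.* The system $\mathcal S_L$ is isotropic. We work in a ball $V$ inside one of the given charts. Let $\mathcal Q$ be the space of operators from functions on $V$ to symmetries.

We first show that $\pi K\ne0$ for some $K\in\mathcal Q$. Otherwise $\pi\Pi=0$ and $\pi\sigma_ad=0$ in Theorem 1. By (6) and the Poincaré lemma, the projections of symmetries over $V$ would then be spanned by the fields $\pi\sigma_a(1)$ with $p_a=0$. But these projections form a Lie algebra containing the quadratic fields. This algebra is infinite-dimensional because

$$[x^1x^2\partial_1,(x^2)^m\partial_1]=-(x^2)^{m+1}\partial_1.$$

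Choose $K\in\mathcal Q$ so that $R=\pi K$ is nonzero and has the least possible order $k$. Let a hat denote a lift of a vector field to a symmetry. For a constant vector $v$, define $K_v^{\nu\rho}\in\mathcal Q$ by

$$\begin{aligned}K_v^{\nu\rho}f={}&[\widehat{x^\nu x^\rho v},Kf]-[\widehat{x^\nu v},K(x^\rho f)]\\&-[\widehat{x^\rho v},K(x^\nu f)]+[\hat v,K(x^\nu x^\rho f)].\end{aligned}\tag{12}$$

Using $[hv,\tau]=h\,\partial_v\tau-\tau(h)v$, we express its projection through commutators of operators:

$$\pi K_v^{\nu\rho}=[[\partial_v\circ R,x^\nu],x^\rho]+\big([R^\nu,x^\rho]+[R^\rho,x^\nu]\big)v.$$

This operator has order at most $k-1$, so it vanishes by the choice of $K$.

Suppose that $k\ge1$, and let $r(\zeta)$ be the symbol of $R$. Contracting the symbol of $\pi K_v^{\nu\rho}$ with $\zeta_\nu\zeta_\rho$ gives

$$k(k+1)\langle v,\zeta\rangle\,r(\zeta)+2k\langle r(\zeta),\zeta\rangle\,v=0.$$

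A nonzero $v\in\ker\zeta$ gives $\langle r(\zeta),\zeta\rangle=0$. A vector $v\notin\ker\zeta$ then gives $r(\zeta)=0$, a contradiction. Hence $k=0$, and $Rf=fw$ for a vector field $w$ which is nonzero at some point $x_0$.

Let $\tau$ be an affine vector field vanishing at $x_0$. The operator $f\mapsto[\hat\tau,Kf]-K(\tau f)$ belongs to $\mathcal Q$ and projects onto $f\mapsto f[\tau,w]$. The values $[\tau,w](x_0)$ fill $T_{x_0}X$.

We thus obtain a frame $w_\mu$ near $x_0$ and operators $K_\mu\in\mathcal Q$ with $\pi K_\mu f=fw_\mu$. The map $\tau^\mu w_\mu\mapsto\sum K_\mu\tau^\mu$ is the required lift near $x_0$.

Flows of symmetries carry this lift to a neighborhood of any point without changing its order. Given such local lifts $Q_i$ and a subordinate partition of unity $\chi_i$, put $Q\tau=\sum Q_i(\chi_i\tau)$. The parameter $\tau$ is free, so the last assertion follows from Section 3. ∎

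Any symmetry $\xi$ differs from $Q\pi\xi$ by a vertical symmetry. The vertical symmetries form an isotropic system of their own. In a covariant theory, the forms $\beta_a$ in (3) can therefore be taken to depend on $\xi-Q\pi\xi$ only. In the language of [1], energy-momentum stays hidden, and everything beyond the superpotential comes from internal symmetries.

The quadratic vector fields cannot be omitted from the hypothesis. With trivial $G$, the density $\lambda^{\mu\nu}\partial_\mu\partial_\nu\varphi\,\omega$ is invariant under the whole affine group. Apply the last part of the proof of Theorem 3 to the current of $\partial_1$ and the sections $(x^1,s\lambda)$. This corresponds to $\alpha=-1$, so that current is not weakly exact.

## 8. Broken internal symmetries

Let $G$ be compact and let $L$ be covariant. Fix a volume form on $X$, with divergence $\operatorname{div}$. Fix also an invariant positive definite metric on the Lie algebra of $G$, and hence on $V^GP$.

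The *unbroken gauge algebra* $\mathfrak h$ is the largest subbundle of $V^GP$ all of whose local sections are symmetries. It exists because the flows of symmetries are transitive on $X$. Its fibers are Lie subalgebras.

**Theorem 5.** *There are a principal connection $B$ and a section $z$ of $V^GP$ with the following properties. The connection $B$ preserves $\mathfrak h$, and its curvature takes values in $\mathfrak h$. The symmetries of $L$ are exactly the fields*

$$\xi=\tau_B+(\operatorname{div}\tau)z+\eta+\theta,\tag{13}$$

*where $\tau_B$ is the horizontal lift of an arbitrary vector field $\tau$, $\eta$ is an arbitrary section of $\mathfrak h$, and $\theta$ is a vertical symmetry orthogonal to $\mathfrak h$. Every such $\theta$ is $B$-parallel. Consequently, on all of $X$,*

$$J(\xi)\approx d_HU(\tau,\eta)+J(\theta),$$

*and $\theta$ ranges locally over a space of dimension at most $\dim G-\operatorname{rank}\mathfrak h$.*

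*Conversely, let a subalgebra bundle $\mathfrak h\subset V^GP$ be preserved by a principal connection whose curvature takes values in $\mathfrak h$. Then $\mathfrak h$ is the unbroken gauge algebra of a covariant Lagrangian density.*

*Proof.* Let $\mathfrak a\subset T^GP$ be the subbundle of values of symmetries, and put $\mathfrak n=\mathfrak a\cap V^GP$. Sections of $\mathfrak a$ are closed under the bracket, so $\mathfrak n$ is a bundle of compact Lie algebras.

Let $\mathfrak m$ be spanned by the values of all locally defined operators from functions to vertical symmetries. The subbundles $\mathfrak h\subset\mathfrak m$ are invariant under symmetries. They are therefore ideals of $\mathfrak n$, and so is $\mathfrak m_1=\mathfrak m\cap\mathfrak h^\perp$.

*Step 1: $\mathfrak m=\mathfrak h$.* Suppose that $\mathfrak m_1\ne0$. Subtracting the $\mathfrak h$-component from a suitable operator, we obtain a nonzero operator $K$ whose values are symmetries lying in $\mathfrak m_1$. Choose $K$ of least order $k$ among such operators on all open sets, and let $\kappa$ be its symbol. We have $k\ge1$, since an operator of order zero would take values in $\mathfrak h$.

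For a vertical symmetry $\eta$, put $K'f=[\eta,Kf]$. The operator

$$f\mapsto[K(fe^{-\zeta\cdot x}),K'(e^{\zeta\cdot x})]$$

is polynomial in $\zeta$, and its values are symmetries lying in $\mathfrak m_1$. Its homogeneous part of degree $2k$ is

$$f\mapsto(-1)^kf\,[\kappa(\zeta),[\eta,\kappa(\zeta)]].$$

This part has order zero and so vanishes. Since $\operatorname{ad}\kappa(\zeta)$ is skew, it follows that $[\eta,\kappa(\zeta)]=0$. Hence $K'$ has order less than $k$, and $K'=0$.

Thus $K$ takes values in the center of $\mathfrak m$. This is an abelian ideal of the compact algebra $\mathfrak n$, so it is central in $\mathfrak n$.

Put $\nabla_\mu=\operatorname{ad}\hat\partial_\mu$. For every symmetry $\xi$ we then have $[\xi,Kf]=(\pi\xi)^\mu\nabla_\mu Kf$. The operator (12) becomes $[[\nabla_v\circ K,x^\nu],x^\rho]$. It takes values in $\mathfrak m_1$, has order at most $k-1$, and has symbol

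$$\frac{\partial^2}{\partial\zeta_\nu\,\partial\zeta_\rho}\big(\langle v,\zeta\rangle\kappa(\zeta)\big).$$

This is nonzero for some $v,\nu,\rho$, which contradicts the choice of $k$.

*Step 2: the connection.* Let $Q$ be the lift of Theorem 4. By Step 1, the vertical symmetry

$$[Q\tau,Q\tau']-Q[\tau,\tau']\tag{14}$$

is a section of $\mathfrak h$. On vector fields vanishing at a point $x$, the map $\tau\mapsto(Q\tau)(x)$ is therefore a homomorphism into the compact Lie algebra $\mathfrak n_x/\mathfrak h_x$. It depends on a finite jet of $\tau$. We now argue as in [20].

Homogeneous fields of degree at least two are eigenvectors of the Euler field centered at $x$, with nonzero real eigenvalues. A compact algebra has no such eigenvectors, so these fields map to zero. The noncompact simple algebra $sl(n,\mathbb R)$ also maps to zero. The homomorphism is thus $\tau\mapsto(\operatorname{div}\tau)(x)z(x)$ for a smooth section $z$ of $\mathfrak n\cap\mathfrak h^\perp$.

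It follows that $Q\tau-(\operatorname{div}\tau)z$ has order zero modulo $\mathfrak h$. It agrees modulo $\mathfrak h$ with a bundle map $\tau\mapsto\tau_B\in\mathfrak a$, which is a principal connection. This connection preserves $\mathfrak h$.

The field $\tau_B+(\operatorname{div}\tau)z$ differs from $Q\tau$ by a section of $\mathfrak h$, so it is a symmetry. Local divergence-free fields take all values at a point. Applying (14) to them shows that the curvature of $B$ lies in $\mathfrak h$.

*Step 3: the rigid part.* Subtract $\tau_B+(\operatorname{div}\tau)z$ from a symmetry over $\tau$, and decompose the remainder orthogonally. This gives (13).

The operator

$$\tau\mapsto[\tau_B+(\operatorname{div}\tau)z,\theta]$$

takes values in $\mathfrak h$ by Step 1. It also takes values in $\mathfrak h^\perp$, because symmetries preserve $\mathfrak h$ and the metric. Hence it vanishes. Taking $\tau$ divergence-free shows that $\theta$ is $B$-parallel. The formula for the current follows from Section 3, since $\tau$ and $\eta$ are free.

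*Step 4: the converse.* Let $B$ and $\mathfrak h$ be given. Take a principal connection $A$ and a world metric $g$ as the fields, and put

$$L=g^{\mu\nu}\big\langle(A-B)^\perp_\mu,(A-B)^\perp_\nu\big\rangle\sqrt{|g|}\,\omega,\tag{15}$$

where $\perp$ denotes the projection onto $\mathfrak h^\perp$. The Einstein and Yang–Mills densities may be added.

The fields $\tau_B$ and the sections $\eta$ of $\mathfrak h$ preserve this projection. Up to sign, they change $B$ by $\tau\rfloor F_B$ and $\nabla^B\eta$, where $F_B$ is the curvature. Both forms are $\mathfrak h$-valued. Hence these fields are symmetries of (15), and $L$ is covariant.

Finally, let $\eta$ be a vertical section such that $f\eta$ is a symmetry for every function $f$. The terms containing $df$ in the variation of (15) force $\eta^\perp=0$. So the unbroken gauge algebra is exactly $\mathfrak h$. ∎

If $X$ is simply connected, the Ambrose–Singer theorem makes this criterion topological. The admissible bundles $\mathfrak h$ are then exactly the adjoint bundles of the reductions of $P$ to connected Lie subgroups of $G$.

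For example, let $P$ be an $SU(2)$-bundle over $S^4$ with nonzero instanton number. It has no reduction to a proper connected subgroup, because circle bundles over $S^4$ are trivial. Likewise, a $U(1)$-bundle with nonzero real Chern class, over any base, has no flat connection.

On these bundles every covariant Lagrangian density is fully gauge invariant. Any breaking of the gauge symmetry leaves some local vector field without a lift preserving $L$, in agreement with the conclusion of [1]. On a trivial bundle the conclusion fails. There the model (15) breaks the gauge algebra to any prescribed subalgebra, while its SEM current is conserved along every vector field and reduces to a superpotential.
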